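\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{microtype}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\NAE}{\mathbf{NAE}}
\newcommand{\OIT}{\mathbf{1}\textbf{-}\mathbf{in}\textbf{-}\mathbf{3}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\PCSP}{\mathrm{PCSP}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\LO}{\mathbf{LO}}
\newcommand{\HG}{\widehat{\mathbf{G}}}
\newcommand{\HD}{\widehat{\mathbf{D}}}
\newcommand{\HH}{\widehat{\mathbf{H}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

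\setlist[enumerate]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\textsc{1-in-3} vs.~\textsc{Not-All-Equal}:\\ Short proofs for a broken promise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ciardo, Kozik, Krokhin, Nakajima, and \v{Z}ivn\'y classified the promise problems obtained from \textsc{1-in-3} vs.~\textsc{Not-All-Equal} by replacing either side with a symmetric rainbow-free structure. We give short proofs of both halves of their dichotomy, in full generality. The first rests on finding one monochromatic triangle, and the second on the handshake lemma.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Take a list of triples of Boolean variables. It is \NP-hard to decide whether some assignment makes exactly one variable true in every triple (\textsc{1-in-3}), and also whether some assignment is constant on no triple (\textsc{Not-All-Equal})~\cite{Schaefer}. Yet the following task is easy:
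\begin{center}
\emph{Knowing that an assignment of the first kind exists,\\ find one of the second kind.}
\end{center}
As Brakensiek and Guruswami showed~\cite{BG}, it suffices to solve the equations $x+y+z=1$, one per triple, in integers, and to declare the positive variables true. How far can either side of this problem be changed before it becomes hard?

The question belongs to the theory of \emph{promise constraint satisfaction problems}~\cite{AGH,BG,BBKO}. For us, a \emph{structure} $\A=(A;R^\A)$ is a set with one ternary relation, and $\A\to\B$ means that there is a \emph{homomorphism}, i.e., a map $A\to B$ that sends triples of $R^\A$ to triples of $R^\B$. Two finite structures with $\A\to\B$ form a \emph{template}. The problem $\PCSP(\A,\B)$ is to tell inputs $\X$ with $\X\to\A$ from those with $\X\not\to\B$, and $\CSP(\A)$ stands for $\PCSP(\A,\A)$.

For a finite digraph $\bG=(V,E)$, let $\HG$ be the structure on $V$ whose relation consists of all permutations of the triples $(u,u,v)$ with $(u,v)\in E$. These are exactly the finite structures that are symmetric and \emph{rainbow-free} (no triple has three distinct entries). The edge $(0,1)$ gives the structure $\OIT$, and the two edges $(0,1),(1,0)$ give $\NAE$. Thus $(\OIT,\HG)$ is a template when $\bG$ has an edge, and $(\HG,\NAE)$ is a template when $\bG$ is bipartite, directions being ignored. Call $\bG$ \emph{balanced} if, going around any oriented cycle of $\bG$, one meets equally many forward and backward edges.

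We give new proofs of the two main theorems of Ciardo, Kozik, Krokhin, Nakajima, and \v{Z}ivn\'y~\cite{CKKNZ}.\footnote{As in~\cite{CKKNZ}, the results also cover the search version, in which one must find a homomorphism $\X\to\B$ knowing that $\X\to\A$. The algorithms below solve that version, while hardness is proved already for decision.}

\begin{restatable}{theorem}{mainone}
\label{thm:right}
Let $\bG$ be a digraph with at least one edge. If $\bG$ contains a directed cycle of length $1$, $2$, or $3$, then $\PCSP(\OIT,\HG)$ is solvable in polynomial time. If not, it is \NP-hard.
\end{restatable}

\begin{restatable}{theorem}{maintwo}
\label{thm:left}
Let $\bG$ be a bipartite digraph. If $\bG$ is balanced, then $\PCSP(\HG,\NAE)$ is solvable in polynomial time. If not, it is \NP-hard.
\end{restatable}

In both theorems the difficulty lies in hardness. For Theorem~\ref{thm:right}, a polymorphism colours sets of coordinates with vertices of $\bG$, and the main task is to pass from a small set to another small set whose colour is one edge further along. The analysis in~\cite{CKKNZ} takes eight lemmas. They include a ``union law'', three consequences of it, and a merging procedure controlled by a binary tree. We make the step in one paragraph (Proposition~\ref{prop:step}), by choosing a maximal set and applying Ramsey's theorem for triangles. The step then feeds directly into the general hardness criterion that is also used in~\cite{CKKNZ}, without the intermediate theory of hitting sets. The only cost is a larger constant: the sets of coordinates we select have size $O(N^2N!)$ rather than $O(N^32^N)$, where $N=|V|$ is fixed.

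For Theorem~\ref{thm:left}, the proof in~\cite{CKKNZ} classifies ternary polymorphisms by going through sixteen configurations. It also constructs a primitive positive definition, and imports three theorems: one on oriented paths, one on definability, and a hardness criterion. We show instead that all polymorphisms of $(\HG,\NAE)$ become polymorphisms of $(\NAE,\NAE)$ when restricted to two suitable vertices. No polymorphism has to be classified, and the only outside result needed for hardness is that $\CSP(\NAE)$ is \NP-hard.

\paragraph{Related work.}
We know of no earlier proofs of the two theorems other than those in~\cite{CKKNZ}, and we retain several of their ideas. The algorithms are the same. In Section~\ref{sec:right}, the plan of walking along $\bG$ by small sets until a directed cycle appears inside a tournament is theirs. Earlier, Barto, Battistelli, and Berg~\cite{BBB} settled the three-vertex cases of Theorem~\ref{thm:right}, and used a different colouring theorem, that of Lov\'asz on Kneser graphs, to find small sets of coordinates. Lemma~\ref{lem:schur} is the standard argument for Schur's theorem~\cite{Schur}.

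In Section~\ref{sec:left}, we follow~\cite{CKKNZ} in passing to a directed cycle through extremal vertices of an unrolled oriented cycle, an idea that goes back to Zhu~\cite{Zhu}. The observation that lines are constant or alternating, used in Section~\ref{sec:cycles}, is the first step of the case analysis in~\cite{CKKNZ}; our point is that the remaining steps can be dropped. Lemma~\ref{lem:climb} is a variant of the lemma on common preimages of oriented paths due to H\"aggkvist, Hell, Miller, and Neumann-Lara~\cite{HHMN}. We prove it by the classical parity argument for the mountain climbing problem~\cite{GPY,Tucker}.

Beyond the rainbow-free setting, Nakajima and \v{Z}ivn\'y~\cite{NZ} classified $\PCSP(\OIT,\B)$ for symmetric functional $\B$, and Krokhin and Vagnozzi~\cite{KV} settled the last three-element structure $\B$ left open in~\cite{BBB}. Neither result contains Theorem~\ref{thm:right}. Theorem~\ref{thm:left} for the directed $4$-cycle has recently served as the source of a reduction in~\cite{NVZ}.

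\medskip
Section~\ref{sec:prelims} collects the tools. Sections~\ref{sec:right} and~\ref{sec:left} prove Theorems~\ref{thm:right} and~\ref{thm:left}, and Section~\ref{sec:future} discusses how far the arguments reach.

\section{Preliminaries}
\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$. Parts of a partition may be empty. The indicator vector of $A\subseteq[n]$ is $\one_A$, and we abbreviate $\one=\one_{[n]}$ and $e_j=\one_{\{j\}}$. Maps are applied to tuples entry by entry.

\paragraph*{Polymorphisms, minors}
The power $\A^n$ has domain $A^n$, and three tuples are related in it if they are related in $\A$ in every coordinate. An $n$-ary \emph{polymorphism} of a template $(\A,\B)$ is a homomorphism $f\colon\A^n\to\B$, where $n\geq1$. The set of all polymorphisms is $\Pol(\A,\B)$. For $\pi\colon[n]\to[n']$, the \emph{minor} $f^\pi$ is the polymorphism $(x_1,\dots,x_{n'})\mapsto f(x_{\pi(1)},\dots,x_{\pi(n)})$.

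\paragraph*{NP-hardness}
The following criterion of Brandts, Wrochna, and \v{Z}ivn\'y is used in Section~\ref{sec:right} only. Barto and Kozik~\cite{BK} gave a proof of it that avoids the PCP theorem.

\begin{theorem}[{\cite[Corollary~4.2]{BWZ}}]
\label{thm:chains}
Let $(\A,\B)$ be a template and let $k,\ell\geq1$. Let a set $I(f)$ of at most $k$ coordinates be chosen for each $f\in\Pol(\A,\B)$. Assume that, whenever $f_1,\dots,f_\ell$ are polymorphisms with $f_{i+1}=f_i^{\pi_i}$ for all $i<\ell$, there are $i<j$ such that $(\pi_{j-1}\circ\dots\circ\pi_i)(I(f_i))$ meets $I(f_j)$. Then $\PCSP(\A,\B)$ is \NP-hard.
\end{theorem}

\paragraph*{Digraphs}
An \emph{oriented} path or cycle may have its edges directed arbitrarily; two opposite edges count as a cycle of length $2$. The \emph{directed} cycle $\bD_m$ has vertex set $\ZZ_m=\{0,\dots,m-1\}$ and edges $(i,i+1)$, with addition modulo $m$. In particular, $\HD_2=\NAE$. In a product of digraphs, $(u,v)$ is an edge if $(u_j,v_j)$ is an edge for every $j$.

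\paragraph*{Linear equations}
Let $\bZ=(\ZZ;\{(x,y,z)\mid x+y+z=1\})$. Systems of linear equations over $\ZZ$ can be solved in polynomial time~\cite{KB}. Hence $\PCSP(\A,\B)$ is tractable if $\A\to\bZ\to\B$, and so is its search version if the second map is efficiently computable. We have
\begin{equation}
\label{eq:round}
\bZ\to\HD_m\qquad\text{for }m=1,2,3.
\end{equation}
For $m=1$, take the constant map. For $m=2$, send the positive integers to $1$ and the others to $0$. For $m=3$, reduce modulo $3$: the solutions of $x+y+z=1$ in $\ZZ_3$ are the permutations of $(0,0,1)$, $(1,1,2)$, and $(2,2,0)$.

\paragraph*{Monochromatic triangles}
By Ramsey's theorem, every edge colouring with $N$ colours of a complete graph on at least $3\cdot N!$ vertices has a monochromatic triangle.\footnote{This is clear for $N=1$. For $N\geq2$, any vertex is joined in a single colour to at least $3\cdot(N-1)!$ others. Either two of these are joined in that colour, or induction applies to them.}

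\begin{lemma}
\label{lem:schur}
If $|Z|\geq3\cdot N!$ and the subsets of $Z$ are coloured with $N$ colours, then there are disjoint nonempty $S,T\subseteq Z$ such that $S$, $T$, and $S\cup T$ have the same colour.
\end{lemma}
\begin{proof}
List the elements of $Z$ as $z_1,z_2,\dots$, and give each pair of indices $i<j$ the colour of $\{z_{i+1},\dots,z_j\}$. A monochromatic triangle $i<j<k$ yields $S=\{z_{i+1},\dots,z_j\}$ and $T=\{z_{j+1},\dots,z_k\}$.
\end{proof}

\section{The promise broken from the right}
\label{sec:right}

\mainone*

\begin{proof}[Proof of tractability in Theorem~\ref{thm:right}]
If $\bG$ contains a directed cycle of length $m\leq3$, then $\OIT\to\bZ\to\HD_m\to\HG$ by~\eqref{eq:round}.
\end{proof}

From now on, $\bG=(V,E)$ has no directed cycle of length at most $3$. Put $N=|V|$ and $r=3\cdot N!$. Identifying Boolean tuples with sets, we regard an $n$-ary $f\in\Pol(\OIT,\HG)$ as a colouring of the subsets of $[n]$ by vertices of $\bG$. Then $f^\pi(X)=f(\pi^{-1}(X))$. The parts of any partition $(A,B,C)$ of $[n]$ have colours $u,u,v$ in some order, where $(u,v)\in E$. As $\bG$ has neither loops nor opposite edges, this gives two rules.
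\begin{enumerate}
\item\label{rule:equal} If $f(A)=f(B)$, then $(f(A),f(C))\in E$. In particular, $f(C)\neq f(A)$.
\item\label{rule:distinct} If $f(A)\neq f(B)$, then exactly one edge joins $f(A)$ and $f(B)$, and $f(C)$ is its tail.
\end{enumerate}
Apart from these rules, we need just one fact about polymorphisms.

\begin{proposition}
\label{prop:step}
Let $f\in\Pol(\OIT,\HG)$ be $n$-ary, and let $X,Y\subseteq[n]$ be disjoint sets of the same colour $c$. Then some $X'\subseteq[n]$ satisfies $|X'|\leq|X|+r$ and $(c,f(X'))\in E$.
\end{proposition}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:right}]
A \emph{ladder} for a polymorphism $f$ is a sequence of sets of coordinates $X_0,\dots,X_q$ such that $q\leq N$, each $X_i$ has size at most $ir$, and $f(X_0),\dots,f(X_q)$ is a directed walk in $\bG$. The empty set alone forms a ladder. Fix a longest ladder for each $f$, and let $I(f)$ be the union of its sets. We apply Theorem~\ref{thm:chains} with $k=rN^2$ and with $\ell$ larger than the number of directed walks of length at most $N$ in $\bG$.

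In any chain of $\ell$ minors, two members have ladders with the same walk $c_0,\dots,c_q$. Call them $f$ and $f^\pi$, where $\pi$ is the composite of the maps between them, and suppose for a contradiction that $\pi(I(f))\cap I(f^\pi)=\emptyset$. Let $X_0,\dots,X_q$ be the ladder of $f$, and let $Y_0,\dots,Y_q$ be the preimages under $\pi$ of the sets in the ladder of $f^\pi$. Then
\[
f(X_i)=f(Y_i)=c_i\quad\text{and}\quad X_i\cap Y_j=\emptyset\qquad\text{for all }i,j.
\]
If $q<N$, then Proposition~\ref{prop:step}, applied to $X_q$ and $Y_q$, extends the ladder of $f$, which is impossible. So $q=N$, and the walk repeats a vertex. Take a shortest directed cycle with vertices among $c_0,\dots,c_N$. Its length is at least $4$, so it has two distinct non-consecutive vertices $c_i$ and $c_j$. These are joined by an edge, by rule~\ref{rule:distinct} for $A=X_i$ and $B=Y_j$. Whichever way it points, this chord gives a shorter directed cycle, a contradiction.
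\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We may take $Y$ to be inclusion-maximal among the sets of colour $c$ that are disjoint from $X$. Let $Z=[n]\setminus(X\cup Y)$. If $|Z|\leq r$, then $X'=Z$ works by rule~\ref{rule:equal}. Otherwise, Lemma~\ref{lem:schur}, applied to the colouring $S\mapsto f(Z\setminus S)$, gives disjoint nonempty $S,T\subseteq Z$ and a colour $d$ with
\[
f(Z\setminus S)=f(Z\setminus T)=f(Z\setminus(S\cup T))=d.
\]
Consider the three partitions
\[
(X\cup S,\ Y,\ Z\setminus S),\qquad
(X,\ Y\cup T,\ Z\setminus T),\qquad
(X\cup S,\ Y\cup T,\ Z\setminus(S\cup T)).
\]
Suppose that $d\neq c$. By rule~\ref{rule:distinct} for the first two partitions, both $f(X\cup S)$ and $f(Y\cup T)$ equal the tail of the edge joining $c$ and $d$. By maximality, $f(Y\cup T)\neq c$, so this tail is $d$. Then the third partition is monochromatic, contrary to rule~\ref{rule:equal}. Hence $d=c$, and rule~\ref{rule:equal} for the first partition gives $(c,f(X\cup S))\in E$. Finally, we can ensure that $|S|\leq r$ by applying Lemma~\ref{lem:schur} above only to the subsets $S$ of a fixed $r$-element subset of $Z$. Then $X'=X\cup S$ is as required.
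\end{proof}

\section{The promise broken from the left}
\label{sec:left}

\maintwo*

\begin{proof}[Proof of tractability in Theorem~\ref{thm:left}]
Let $\bG=(V,E)$ be balanced. Choose $\lambda\colon V\to\{0,1,\dots\}$ so that $\lambda(v)=\lambda(u)+1$ for the edges $(u,v)$ of a spanning forest. Any other edge closes an oriented cycle, and so satisfies the same equation. Now $v\mapsto\bigl(1-(-2)^{\lambda(v)}\bigr)/3$ is a homomorphism $\HG\to\bZ$, and $\bZ\to\NAE$ by~\eqref{eq:round}.
\end{proof}

For hardness, we restrict polymorphisms twice. The two restrictions are justified in Sections~\ref{sec:cycles} and~\ref{sec:oriented}.

\begin{proposition}
\label{prop:cycle}
Let $m\geq2$ be even. If $g\in\Pol(\HD_m,\NAE)$ is $n$-ary, then its restriction to $\{0,1\}^n$ belongs to $\Pol(\NAE,\NAE)$.
\end{proposition}

\begin{proposition}
\label{prop:oriented}
Let $\bG=(V,E)$ be bipartite and unbalanced. There are an even $m\geq2$ and a map $\rho\colon\ZZ_m\to V$ such that, for every $f\in\Pol(\HG,\NAE)$, the function $x\mapsto f(\rho(x))$ belongs to $\Pol(\HD_m,\NAE)$.
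\end{proposition}

\begin{proof}[Proof of hardness in Theorem~\ref{thm:left}]
We reduce from $\CSP(\NAE)$ by the usual power gadget. Let $y_1,y_2,y_3\in\{0,1\}^6$ be the rows of a matrix whose columns are the six triples of $\NAE$. Given an instance $\X$, build $\X'$ from its domain as follows. For each $(x_1,x_2,x_3)\in R^\X$, add a new copy of $\HG^6$ and identify its element $\rho(y_i)$ with $x_i$, for $i=1,2,3$.

Suppose that $\sigma\colon\X\to\NAE$ is a homomorphism. Extend $\rho\circ\sigma$ to the copy attached to $(x_1,x_2,x_3)$ by the $j$th projection, where $(\sigma(x_1),\sigma(x_2),\sigma(x_3))$ is the $j$th column. This shows that $\X'\to\HG$. Conversely, a homomorphism $\X'\to\NAE$ induces on each copy some $f\in\Pol(\HG,\NAE)$, and gives $x_i$ the value $f(\rho(y_i))$. By the two propositions, these three values are not all equal. Hence $\X\to\NAE$.
\end{proof}

\subsection{Directed cycles vs.~NAE}
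\label{sec:cycles}

By definition, $g\colon\ZZ_m^n\to\{0,1\}$ is a polymorphism of $(\HD_m,\NAE)$ if and only if, for all $x\in\ZZ_m^n$ and all partitions $(A,B,C)$ of $[n]$,
\begin{equation}
\label{eq:nae}
g(x+\one_A),\quad g(x+\one_B),\quad g(x+\one_C)\quad\text{are not all equal.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Suppose that $g(x)=g(x+e_j)$. By~\eqref{eq:nae} with $A=\emptyset$ and $B=\{j\}$, the value $g(x-e_j+\one)$ differs from $g(x)$. By~\eqref{eq:nae} at the point $x-e_j$ with $A=B=\emptyset$, it also differs from $g(x-e_j)$. Thus $g(x-e_j)=g(x)$. Repeating this around the cycle, we find that $g$ is constant on the line $x+\ZZ_m e_j$.

Every such line is therefore constant or alternating, and in both cases $g(x+2e_j)=g(x)$. So $g(x)$ depends only on $x$ modulo $2$. It follows that the restriction of $g$ to $\{0,1\}^n$ satisfies~\eqref{eq:nae} with addition modulo $2$. Since $\HD_2=\NAE$, we are done.
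\end{proof}

\subsection{From oriented to directed cycles}
\label{sec:oriented}

Let $\bG$ be bipartite and unbalanced. Take an oriented cycle in $\bG$ with $p$ edges, traversed so that the forward edges outnumber the backward ones by $m>0$. Since $p$ is even, so is $m$. Unroll the cycle in both directions. We obtain an oriented path $\bP$ on $\ZZ$, in which consecutive integers are adjacent, a homomorphism $w\colon\bP\to\bG$, and a \emph{height} function $h\colon\ZZ\to\ZZ$ that increases by $1$ from the tail to the head of every edge. They satisfy
\[
w(t+p)=w(t),\qquad h(t+p)=h(t)+m.
\]
In particular, $h(t)\to\pm\infty$ as $t\to\pm\infty$, so every height is attained a first and a last time. Moreover, since full periods only gain height,
\begin{equation}
\label{eq:drop}
h(u)>h(t)-p\qquad\text{whenever }u\geq t.
\end{equation}
Call $t\in\ZZ$ a \emph{record} if $h(u)\leq h(t)$ for all $u\leq t$.

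\begin{lemma}[Mountain climbing]
\label{lem:climb}
Let $t,t'\in\ZZ^n$ be tuples of records with $h(t)=h(t')$. Then $t$ and $t'$ are joined in $\bP^n$ by a walk of even length, directions being ignored.
\end{lemma}
\begin{proof}
Let $s_j$ be the last integer of height $h(t_j)-p$. The tuple $s=(s_1,\dots,s_n)$ is the same for $t$ and $t'$, so it suffices to connect $s$ to $t$. Indeed, any walk from $t$ to $t'$ has even length, as each step changes the height of the first entry by $\pm1$.

By~\eqref{eq:drop}, $s_j<t_j$. Let $\bP_j$ be the subpath of $\bP$ from $s_j$ to $t_j$, and define the \emph{level} of a vertex $v$ of $\bP_j$ to be $h(v)-h(s_j)$. By the choice of $s_j$, and because $t_j$ is a record, all vertices other than $s_j$ have levels in $[p]$. The level of $t_j$ is $p$. Let $\bM$ be the subgraph of $\bP_1\times\dots\times\bP_n$ induced by the tuples whose entries all have the same level. The degree of a vertex $u$ of $\bM$ is
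\[
\prod_{j=1}^n d^-(u_j)+\prod_{j=1}^n d^+(u_j),
\]
where $d^-(u_j)$ and $d^+(u_j)$ are the in-degree and out-degree of $u_j$ in $\bP_j$.
\begin{itemize}
\item At level $0$, the only vertex is $s$, and its degree is $1$.
\item At a level strictly between $0$ and $p$, no $u_j$ is an end of $\bP_j$, so $d^-(u_j)+d^+(u_j)=2$. The two products then have the same parity, and the degree is even.
\item At level $p$, we have $d^+(u_j)=0$, and $d^-(u_j)=2$ unless $u_j=t_j$. So the degree is even unless $u=t$.
\end{itemize}
By the handshake lemma, the component of $s$ in the finite graph $\bM$ has a second vertex of odd degree. This can only be $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oriented}]
For $i=0,\dots,m-1$, define $a(i)$ by letting $a(i)+1$ be the first integer of height $i+1$. All earlier integers have height at most $i$. Hence $a(i)$ and $a(i)+1$ are records of heights $i$ and $i+1$, and $(a(i),a(i)+1)$ is an edge of $\bP$. Put $\rho=w\circ a$.

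Let $f\in\Pol(\HG,\NAE)$ be $n$-ary, and set $F(t)=f(w(t))$ for $t\in\ZZ^n$. If $(u,v)$ is an edge of $\bP^n$, then $F(u),F(u),F(v)$ are not all equal. So the Boolean function $F$ alternates along walks. By Lemma~\ref{lem:climb}, its value on a tuple of records depends only on their heights. In fact it depends only on their heights modulo $m$, since shifting a record by $\pm p$ gives a record with the same image under $w$ and with height changed by $\pm m$.

Now let $g(x)=f(\rho(x))=F(a(x))$ for $x\in\ZZ_m^n$. For every $A\subseteq[n]$, both $a(x+\one_A)$ and $a(x)+\one_A$ are tuples of records with heights $x+\one_A$ modulo $m$. Therefore
\[
g(x+\one_A)=F(a(x)+\one_A)=f\bigl(w(a(x)+\one_A)\bigr).
\]
As $A$ runs through the three parts of a partition of $[n]$, each entry of $w(a(x)+\one_A)$ is twice the tail and once the head of an edge of $\bG$. Since $f$ is a polymorphism, $g$ satisfies~\eqref{eq:nae}.
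\end{proof}

\section{Future directions}
\label{sec:future}

Two extensions of the dichotomy are proposed in~\cite{CKKNZ}. We indicate where the present arguments stand with respect to each.

The first is to classify $\PCSP(\HG,\HH)$ for arbitrary pairs of digraphs. Lemma~\ref{lem:climb} does not involve the right-hand structure. However, the proofs of Propositions~\ref{prop:cycle} and~\ref{prop:oriented} both use that $\NAE$ has only two elements, so a further idea is needed here.

The second is to allow rainbow triples. For a finite symmetric structure $\B$ without constant triples, let $E=\{(c,d)\mid(c,c,d)\in R^\B\}$. Proposition~\ref{prop:step} remains true for $\Pol(\OIT,\B)$ whenever any two \emph{distinct} entries of a triple of $\B$ determine the third. Indeed, if $d\neq c$ in its proof, then the three partitions show that $X\cup S$ and $Y\cup T$ share a colour $e$, with $(e,c,d),(e,e,d)\in R^\B$. Then $e\neq d$, so $e=c$, against the maximality of $Y$. The condition holds both for the structures of Section~\ref{sec:right} and for the functional structures of~\cite{NZ}.

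Some condition is necessary. Let $\LO_3$ be the structure on $\{0,1,2\}$ whose triples are those with a unique maximum. For odd $n$, give a set $A\subseteq[n]$ colour $2$ if $|A|>n/2$. Give any other set colour $1$ if it is empty or contains $1$, and colour $0$ otherwise. A partition of $[n]$ into three parts either has exactly one part of colour $2$, or has no such part and no empty part, in which case its colours are $1,0,0$. So this is a polymorphism of $(\OIT,\LO_3)$. Yet from $X=Y=\emptyset$, of colour $1$, no step to a set of size below $n/2$ is possible. As $\PCSP(\OIT,\LO_3)$ is nevertheless \NP-hard~\cite{KV}, it would be interesting to find a weaker form of Proposition~\ref{prop:step} that covers this structure and its analogues with more colours.

\end{document}
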